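\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{A Four-Parameter Ansatz for Fermion Masses in SUSY GUTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We propose a successor to Giudice's Ansatz in which the up, down and
charged lepton Yukawa matrices at the GUT scale share one texture, with
four real parameters and no adjustable phase. The masses
$m_e,m_\mu,m_\tau,m_c,m_t$ then determine the other four quark masses,
the whole Kobayashi--Maskawa matrix, and $\tan\beta\simeq15$. Six
predictions are insensitive to the superpartner scale and to the quark
threshold corrections: $V_{us}=0.2247$, $V_{ub}/V_{cb}=0.0900$,
$\delta=65.0^\circ$, $m_s/m_d=19.85$, $m_u/m_c=2.04\times10^{-3}$ and
$V_{cb}\,m_b/m_s=2.24$. All six agree with present data, the largest
deviation being $3\%$ in $m_u$. The other two, $V_{cb}$ and $m_b$, are
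correct to $1.5\%$ for degenerate superpartners at $3$--$10$~TeV. The
fixed coefficients of the texture are postulated, as in Giudice's
proposal, and are not derived from a family symmetry.
\end{abstract}

\newpage

The standard model takes nine charged fermion masses and four mixing
parameters from experiment. A unified theory should relate them, and a
practical step towards such a theory is to find mass matrices at the GUT
scale that reproduce all thirteen from as few numbers as possible.

Several schemes of this kind were built on the Georgi--Jarlskog
relations~\cite{gj,dhr}. Giudice's Ansatz~\cite{g} has six Yukawa
parameters. Leontaris and Tracas~\cite{lt} included the bottom and tau
couplings in its evolution and found its seven predictions acceptable for
$\tan\beta\simeq1$ and for $\tan\beta\geq30$. Neither range survives
today. The lepton masses fix $V_{us}\simeq0.218$ in that Ansatz, about
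nine standard deviations below $0.2251\pm0.0008$, and a large tau coupling
only lowers the prediction.

Other very economical schemes have met the same fate. The six-parameter
SO(10) models of Ref.~\cite{adhrs} give
$V_{ub}/V_{cb}\simeq\sqrt{m_u/m_c}$, half the measured value. The model
of Chou and Wu~\cite{cw}, with only four parameters, gives
$m_s/m_d\simeq25$, whereas the data require $19.9\pm0.2$. The textures of
Masina and Savoy~\cite{ms} give
$V_{td}/V_{ts}\simeq\sqrt{m_d/m_s}=0.224$, against $0.208\pm0.002$.
Textures that do fit present data are less predictive. Harrison and
Scott~\cite{hs} need seven parameters and a choice of scale for the ten
quark observables, and the fixed-phase textures of Ref.~\cite{afhm} need
nine. In both cases the lepton masses are three further inputs.

In this letter we show that all thirteen observables can be described, at
their present precision, by four Yukawa parameters and $\tan\beta$.
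Compared with Refs.~\cite{g,lt} the inputs are fewer by two, since the CP
phase and $\tan\beta$ become predictions.

We assume the minimal supersymmetric model between a superpartner scale
$M_S$ and $M_G=2\times10^{16}$~GeV, and neglect neutrino Yukawa couplings
below $M_G$. Mass terms are written $\bar q_L M q_R$. Define
\begin{equation}
{\cal M}(k_1,k_2,k_3;m)=
\begin{pmatrix}
0&k_1f&0\\[2pt]
k_2f&k_3d&\frac52 d\\[2pt]
-\frac52k_2f&2d&m
\end{pmatrix}.
\label{texture}
\end{equation}
The Ansatz for the Yukawa matrices at $M_G$ is
\begin{equation}
\begin{aligned}
\lambda_D&={\cal M}(1,1,1;c),\\
\lambda_E&=-\tfrac32\,{\cal M}(1,1,-3;c)^T,\\
\lambda_U&={\cal M}(\tfrac49,-\tfrac19,-i;a),
\end{aligned}
\label{ansatz}
\end{equation}
with $a,c,d,f$ real and positive.

Several ingredients are borrowed. The factor $-3$ is that of
Ref.~\cite{gj}, and tying the 2--3 entries to the $\{22\}$ entry is
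Giudice's idea. The lepton-to-quark ratios $-3/2$ and $9/2$ are the SU(5)
Clebsch factors of Ref.~\cite{as1}. An imaginary $\{22\}$ entry as the
source of CP violation appears in Refs.~\cite{cw,ms}; see also
Ref.~\cite{akms}. Chou and Wu, whose model is the closest to ours, also
used unequal $\{12\}$ and $\{21\}$ entries in the up sector. Our ratio
$k_1/k_2=-4$ is the ratio of the hypercharges of $u^c$ and $Q$, and arises
from an SU(5) operator $10_1(\Sigma\,10_2)5_H$ with an adjoint $\Sigma$.
Asymmetric down matrices with a large $\{32\}$ entry were studied in
Ref.~\cite{asym}. What is new is the texture (\ref{texture}), including
its $\{31\}$ entry, and its use with the same $d$ and $f$ in all three
sectors. The numbers $2$ and $5/2$ and the normalization $1/9$ are
phenomenological.

It helps to see first how the Ansatz works at leading order. Put
\begin{equation}
\epsilon=d/c,\qquad w=d/a,\qquad \kappa=f/d .
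\end{equation}
Eliminating the third family from (\ref{texture}) leaves the block
\begin{equation}
\begin{pmatrix}
0&k_1f\\
k_2f\left(1+\frac{25d}{4m}\right)&d\left(k_3-\frac{5d}{m}\right)
\end{pmatrix}.
\label{block}
\end{equation}
Its $\{22\}$ entry turns the Georgi--Jarlskog factor $3$ into
$(3+5\epsilon)/(1-5\epsilon)\simeq3.4$, which is what $m_s/m_d$ requires.
Its $\{21\}$ entry lowers the left-handed down-quark angle below
$\sqrt{m_d/m_s}$, which is what $V_{td}/V_{ts}$ requires, and it does so
without disturbing the ratio of the down and lepton determinants. The
up-quark angle $4\kappa/9$ adds to the down-quark angle in quadrature and
completes $V_{us}$. Also
\begin{equation}
\frac{V_{ub}}{V_{cb}}\simeq\frac{4\kappa}{9}\simeq2\sqrt{\frac{m_u}{m_c}},
\qquad V_{cb}\simeq\frac52(\epsilon-w).
\label{lo}
\end{equation}
The results below come from the full $3\times3$ matrices, not from these
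approximations.

The one-loop renormalization group equations above $M_S$ are
\begin{align}
16\pi^2\dot\lambda_U&=\left(3{\rm Tr}\,\lambda_U\lambda_U^\dagger
+3\lambda_U\lambda_U^\dagger+\lambda_D\lambda_D^\dagger-G_U\right)\lambda_U,
\nonumber\\
16\pi^2\dot\lambda_D&=\left({\rm Tr}[3\lambda_D\lambda_D^\dagger
+\lambda_E\lambda_E^\dagger]+3\lambda_D\lambda_D^\dagger
+\lambda_U\lambda_U^\dagger-G_D\right)\lambda_D,\label{rge}\\
16\pi^2\dot\lambda_E&=\left({\rm Tr}[3\lambda_D\lambda_D^\dagger
+\lambda_E\lambda_E^\dagger]+3\lambda_E\lambda_E^\dagger-G_E\right)\lambda_E .
\nonumber
\end{align}
Here the dot is $d/dt$, $t$ is the logarithm of the scale, and
$G_\alpha=\sum_ic_\alpha^ig_i^2$ with $c_U=(\frac{13}{15},3,\frac{16}3)$,
$c_D=(\frac7{15},3,\frac{16}3)$, $c_E=(\frac95,3,0)$. The gauge beta
function coefficients are $b_i=(\frac{33}5,1,-3)$. In the notation of
Ref.~\cite{lt},
\begin{equation}
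(\xi,\zeta,\zeta')=\exp\left[-\int_{M_S}^{M_G}
\frac{(\lambda_t^2,\lambda_b^2,\lambda_\tau^2)}{16\pi^2}\,dt\right].
\end{equation}
For the standard model running below $M_S$ we define
\begin{equation}
\sigma=\exp\left[\frac32\int_{M_Z}^{M_S}\frac{y_t^2}{16\pi^2}\,dt\right],
\qquad \chi=\sigma\xi .
\end{equation}
At $M_S$ we use the matching conditions of Ref.~\cite{ahs},
\begin{equation}
\begin{gathered}
Y_u=\lambda_U\sin\beta,\qquad Y_e=(1+\eta_\ell)\,\lambda_E\cos\beta,\\
Y_d={\rm diag}(1+\eta_q,1+\eta_q,1+\eta_b)\,\lambda_D\cos\beta,
\end{gathered}
\end{equation}
and put $\rho=(1+\eta_b)/(1+\eta_q)$. We are thus assuming degenerate
squarks in the first two families and family-independent slepton masses.

We need the following standard consequence of these
equations~\cite{scaling,ahs}. It holds when the light Yukawa couplings and
terms of relative order $V_{cb}^2$ are dropped from the anomalous
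dimensions. The quantities $m_u/m_c$, $m_d/m_s$, $m_e/m_\mu$, $V_{us}$,
$V_{ub}/V_{cb}$ and $\delta$ are the same at $M_G$ and $M_Z$, while
\begin{equation}
\begin{aligned}
\Big(\frac{m_\mu}{m_\tau}\Big)_G&=\zeta'^3\Big(\frac{m_\mu}{m_\tau}\Big)_Z,
&\qquad
\Big(\frac{m_c}{m_t}\Big)_G&=\frac{\chi^3\zeta}{\sigma^4}
\Big(\frac{m_c}{m_t}\Big)_Z,\\
\Big(\frac{m_s}{m_b}\Big)_G&=\rho\chi\zeta^3\Big(\frac{m_s}{m_b}\Big)_Z,
&
(V_{cb})_G&=\rho\chi\zeta\,(V_{cb})_Z .
\end{aligned}
\label{scal}
\end{equation}
Note that $\rho$ and $\chi$ cancel in $V_{cb}\,m_b/m_s$.

All our experimental input is the 2024 data set of Ref.~\cite{ahs}. At
$M_Z$,
\begin{equation}
\begin{aligned}
y_u&=7.04(15)\times10^{-6},& y_c&=3.56(6)\times10^{-3},& y_t&=0.967(4),\\
y_d&=1.54(2)\times10^{-5},& y_s&=3.06(4)\times10^{-4},&
y_b&=1.630(9)\times10^{-2},\\
y_e&=2.77713\times10^{-6},& y_\mu&=5.85042\times10^{-4},&
y_\tau&=0.99378\times10^{-2},
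\end{aligned}
\end{equation}
with $y_\mu y_d/(y_sy_e)=10.58(11)$, $V_{us}=0.2251(8)$,
$V_{cb}=0.04193(41)$, $V_{ub}=0.00370(8)$ and $\delta=1.139(23)$~rad. The
gauge couplings are $\alpha_i^{-1}(M_Z)=(59.07,29.66,8.55)$.

We evaluate the scaling factors for $M_S=10$~TeV, which is of the order
required by the Higgs mass at small stop mixing~\cite{bgss}. Values for
$M_S=3$~TeV are given in square brackets.

The factor $\chi$ can be read off from published two-loop results. For
$\tan\beta=10$ and no threshold corrections, Ref.~\cite{ahs} finds at
$M_G$
\begin{equation}
y_\mu/y_s=4.31\ [4.33],\qquad y_\tau/y_b=1.330\ [1.313].
\label{twoloop}
\end{equation}
By (\ref{scal}), the second ratio divided by the first equals
$\chi(\zeta/\zeta')^3$ times its value at $M_Z$, which is $0.3189$. In
that case $\zeta$ and $\zeta'$ are both close to $0.9986$, so
\begin{equation}
\chi=0.968\ [0.951].
\end{equation}
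We assign an error $0.003$, which covers the rounding and the shift of
less than $10^{-3}$ between $\tan\beta=10$ and $15$.

The other factors are needed less accurately, and one loop suffices.
Integrating the standard model equation for $y_t$ gives
\begin{equation}
\sigma^{-6}=1-\frac{9y_t^2(M_Z)}{16\pi^2}\int_{M_Z}^{M_S}
\prod_i\left[\frac{\alpha_i(M_Z)}{\alpha_i(t)}\right]^{\bar c_i/\bar b_i}dt,
\end{equation}
where $\bar c=(\frac{17}{20},\frac94,8)$ and
$\bar b=(\frac{41}{10},-\frac{19}6,-7)$. The integral is $3.44$ $[2.74]$,
so $\sigma=1.034$ $[1.027]$. For $\zeta$ and $\zeta'$ we keep only the
gauge terms in the running of the integrands:
\begin{equation}
\begin{gathered}
\ln\zeta=-\frac{\lambda_b^2(M_G)}{16\pi^2}I_D,\qquad
\ln\zeta'=-\frac{\lambda_\tau^2(M_G)}{16\pi^2}I_E,\\
I_\alpha=\int_{M_S}^{M_G}\prod_i
\left[\frac{\alpha_i(M_G)}{\alpha_i(t)}\right]^{c^i_\alpha/b_i}dt .
\end{gathered}
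\end{equation}
At $10$~TeV, $I_D\simeq71$ and $I_E\simeq41$. We shall find
$\lambda_\tau(M_G)=0.111$ and $\lambda_b(M_G)=0.074$, so that
self-consistently
\begin{equation}
\zeta=0.9975,\qquad \zeta'=0.9968 .
\end{equation}
The omitted Yukawa terms, or a change to $M_S=3$~TeV, shift these by about
$3\times10^{-4}$. The three input ratios at $M_G$ are therefore
\begin{equation}
r\equiv\frac{m_e}{m_\mu}=\frac1{210.66},\qquad
x\equiv\frac{m_\mu}{m_\tau}=0.0583,\qquad
\frac{m_c}{m_t}=0.00291\ [0.00284].
\label{inputs}
\end{equation}

We now diagonalize the matrices. Write $e=d/m$, $A=k_1f/m$ and $B=k_2f/m$,
and let $s_1<s_2<s_3$ be the singular values of ${\cal M}/m$. The $s_j^2$
are the roots of $z^3-T_1z^2+T_2z-T_3$, where $T_n$ is the sum of the
squared moduli of the $n\times n$ minors. From (\ref{texture}), exactly,
\begin{equation}
\begin{aligned}
T_1&=1+\left(|k_3|^2+\tfrac{41}4\right)e^2+A^2+\tfrac{29}4B^2,\\
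T_2&=e^2|k_3-5e|^2+A^2\left(1+\tfrac{25}4e^2\right)\\
&\quad+B^2\left[\left(1+\tfrac{25}4e\right)^2
+e^2\left|2+\tfrac52k_3\right|^2\right]+\tfrac{29}4A^2B^2,\\
T_3&=A^2B^2\left(1+\tfrac{25}4e\right)^2 .
\end{aligned}
\label{T}
\end{equation}
For the leptons $k_3=-3$, $e=\epsilon$ and $A=B=\kappa\epsilon$. The
conditions $s_2=xs_3$ and $s_1=rs_2$ read
\begin{equation}
T_1=(1+x^2+r^2x^2)s_3^2,\quad T_2=x^2(1+r^2+r^2x^2)s_3^4,\quad
\sqrt{T_3}=rx^2s_3^3 .
\end{equation}
The first fixes $s_3$, the third $\kappa\epsilon$ and the second
$\epsilon$. Iterating from $\epsilon=x/3$ gives
\begin{equation}
\epsilon=0.018818,\qquad \kappa=0.20244 .
\label{ek}
\end{equation}
For the up quarks (\ref{T}) then gives $s_2/s_3=1.0043\,w$, so that
$w=0.00290$ $[0.00283]$. No dimensionless ratio is left free. For
$w=0.00290$ we obtain the following values, with extra digits kept so that
the arithmetic can be checked:
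\begin{center}
\begin{tabular}{c|ccc}
&$E$&$D$&$U$\\ \hline
$T_1$&1.006936&1.004104&1.000095\\
$T_2$&$3.4229\times10^{-3}$&$3.2339\times10^{-4}$&$8.4843\times10^{-6}$\\
$\sqrt{T_3}$&$1.6220\times10^{-5}$&$1.6220\times10^{-5}$&$1.7328\times10^{-8}$\\ \hline
$s_1$&$2.7723\times10^{-4}$&$9.031\times10^{-4}$&$5.949\times10^{-6}$\\
$s_2$&0.058403&0.017926&$2.9126\times10^{-3}$\\
$s_3$&1.001761&1.001889&1.000043
\end{tabular}
\end{center}
The mass relations at $M_G$ follow:
\begin{equation}
\begin{gathered}
\frac{m_s}{m_d}=19.85,\qquad \frac{m_u}{m_c}=2.04\times10^{-3},\qquad
\frac{m_s}{m_b}=0.01789,\\
\frac{\lambda_\tau}{\lambda_b}=1.4998,\qquad
\frac{\lambda_c}{\lambda_\tau}=0.01258 .
\end{gathered}
\label{masses}
\end{equation}

The Kobayashi--Maskawa matrix is formed from the eigenvectors of the
Hermitian matrices $H={\cal M}{\cal M}^\dagger/m^2$, whose entries are
\begin{equation}
\begin{aligned}
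H_{11}&=A^2,\qquad H_{12}=k_3^*Ae,\qquad H_{13}=2Ae,\\
H_{22}&=B^2+\left(|k_3|^2+\tfrac{25}4\right)e^2,\qquad
H_{23}=\tfrac52e+2k_3e^2-\tfrac52B^2,\\
H_{33}&=1+4e^2+\tfrac{25}4B^2 .
\end{aligned}
\end{equation}
Since the eigenvalues are known, each eigenvector follows from two linear
equations. Those of the lightest and heaviest quarks are
\begin{equation}
\begin{aligned}
{\bf d}&=(1,\ -0.210873,\ 0.009904),\\
{\bf b}&=(1.4624\times10^{-4},\ 0.047660,\ 1),\\
{\bf u}&=(1,\ 0.001304+0.089907\,i,\ -0.000009-0.000652\,i),\\
{\bf t}&=(1.5\times10^{-6},\ 0.007250-0.000017\,i,\ 1),
\end{aligned}
\end{equation}
with norms $1.022040$, $1.001135$, $1.004035$ and $1.000026$. Their
products are
\begin{equation}
\begin{aligned}
{\bf u}^\dagger{\bf d}&=0.999725+0.018965\,i,&\quad
{\bf u}^\dagger{\bf b}&=(0.199-3.633\,i)\times10^{-3},\\
{\bf t}^\dagger{\bf d}&=(8.377-0.004\,i)\times10^{-3},&
{\bf t}^\dagger{\bf b}&=1.000346 .
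\end{aligned}
\label{prod}
\end{equation}
Dividing by the norms gives $|V_{ud}|^2=0.949477$,
$|V_{ub}|=3.620\times10^{-3}$ and $|V_{td}|=8.196\times10^{-3}$. The small
quantity $1-|V_{tb}|^2$ is best computed as
$|{\bf t}\wedge{\bf b}|^2/(|{\bf t}|^2|{\bf b}|^2)=1.6292\times10^{-3}$.
Unitarity then yields, for the moduli,
\begin{equation}
V_{us}=0.2247,\quad \frac{V_{ub}}{V_{cb}}=0.0900,\quad
\frac{V_{td}}{V_{ts}}=0.2074,\quad (V_{cb})_G=0.04020\ [0.04037].
\label{km}
\end{equation}
The phases in (\ref{prod}) give one angle of the unitarity triangle,
$\phi_2=\arg(-V_{td}V_{tb}^*/V_{ud}V_{ub}^*)$. The side opposite to it is
$|V_{cd}V_{cb}|=9.030\times10^{-3}$, and the side opposite to $\phi_1$ is
$|V_{ud}V_{ub}|=3.527\times10^{-3}$. By the law of sines,
\begin{equation}
\phi_2=92.0^\circ,\qquad\phi_1=23.0^\circ,\qquad
\phi_3\simeq\delta=65.0^\circ .
\label{angles}
\end{equation}

It remains to find $\tan\beta$ and $m_b$. The first is fixed because the
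same $d$ enters $\lambda_U$ and $\lambda_E$. For $M_S=3$~TeV,
Ref.~\cite{ahs} gives $\lambda_c\sin\beta=1.39(3)\times10^{-3}$ at $M_G$,
both for $\tan\beta=10$ and for $30$. By (\ref{masses}),
$\lambda_\tau=0.111$ and $\lambda_b=0.074$, as anticipated. The same
reference gives $\lambda_b\cos\beta=0.550\times10^{-2}$ for
$\tan\beta=10$, and hence $\lambda_\tau\cos\beta=0.722\times10^{-2}$ by
(\ref{twoloop}). The factor $\zeta^{-3}\zeta'^{-4}$ in the running of
$\lambda_\tau$ is $1\%$ larger for our couplings, so
\begin{equation}
(1+\eta_\ell)\,\lambda_\tau\cos\beta=0.730\times10^{-2},\qquad
\frac1{(1+\eta_\ell)\cos\beta}=15.2\pm0.4 .
\label{tb}
\end{equation}
The dependence on $M_S$ in our range is smaller than this error. For the
bottom mass, (\ref{twoloop}) and (\ref{masses}) require
\begin{equation}
\frac{1+\eta_b}{1+\eta_\ell}=\frac{1.4998}{(\zeta/\zeta')^3\times1.330\ [1.313]}
=1.125\ [1.140]\pm0.011 .
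\label{need}
\end{equation}

To turn (\ref{need}) into a test we take the simplest spectrum: sfermions,
gauginos and higgsinos of common mass $M_S$, with $\mu>0$ and $A_t=0$. The
one-loop formulas of Ref.~\cite{as2} then give $\rho=1$ and
\begin{equation}
\frac{\eta_b}{\tan\beta}=\frac{\alpha_3}{3\pi}-\frac{3\alpha_2}{16\pi}
-\frac{11\alpha'}{144\pi},\qquad
\frac{\eta_\ell}{\tan\beta}=-\frac{3\alpha_2}{16\pi}+\frac{\alpha'}{16\pi},
\end{equation}
where $\alpha'=\frac35\alpha_1$. With
$\alpha_i^{-1}(M_S)=(56.0,32.0,13.8)$ $[(56.8,31.4,12.4)]$ these equal
$0.00557$ $[0.00637]$ and $-0.00165$ $[-0.00169]$. Equation (\ref{tb})
becomes $\tan\beta=14.8\pm0.4$, and
\begin{equation}
\frac{1+\eta_b}{1+\eta_\ell}=1.110\ [1.122].
\end{equation}
This is within $1.5\%$ of (\ref{need}). Thus the value of $\tan\beta$
selected by the charm mass supplies a threshold correction of the size
that the bottom mass needs.

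Table~I compares the predictions with experiment, after (\ref{scal}) has
been used to bring them to $M_Z$. For $M_S=10$~TeV and $\rho=1$ they imply
$V_{ub}=3.75\times10^{-3}$ and $m_b/m_s=53.7$, against
$(3.70\pm0.08)\times10^{-3}$ and $53.3\pm0.8$.

The first six entries of the table do not involve $\rho$, $\eta_q$ or
$\eta_b$, and depend on $M_S$ only weakly, through $w$ and $x$. A change
of $1\%$ in $x$, several times its uncertainty, moves $m_s/m_d$ by
$0.2\%$, and $V_{us}$, $V_{ub}/V_{cb}$ and $m_u/m_c$ by less than $0.1\%$.
The last two entries do depend on the spectrum. The errors of $\chi$ and
$w$ give $0.5\%$ on $V_{cb}$. A nonzero $A_t$ divides it by
$\rho\simeq1+0.03A_t/M_S$, and $m_b$ changes by $1\%$ when the gluino
correction changes by $10\%$. We have not included GUT-scale thresholds,
which need a complete model, or superpartner thresholds that are not
enhanced by $\tan\beta$.

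Two cautions apply to the comparison. First, the errors on $m_u/m_c$ and
$m_b/m_s$ are added in quadrature. This ignores a common dependence on
$\alpha_s$ and makes the corresponding pulls somewhat too small. The
weakest prediction is $m_u(2~{\rm GeV})=2.23$~MeV, which is $1.8$ standard
deviations above the direct value $2.16\pm0.04$~MeV. Second, the fixed
coefficients in (\ref{texture}) and (\ref{ansatz}) were chosen among
simple numbers with knowledge of the data. The pulls show that the Ansatz
is viable, but they do not measure how unlikely the agreement is.

The decisive tests are therefore future ones. With the coefficients fixed,
no parameter can move the angles (\ref{angles}) or the ratios
$V_{ub}/V_{cb}$, $V_{td}/V_{ts}$, $m_s/m_d$ and $m_u/m_c$ appreciably. A
measurement of $\phi_1$ to $0.1^\circ$, or of $m_u/m_c$ to $0.5\%$, would
exclude the Ansatz if the present central values, $22.6^\circ$~\cite{hs}
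and $1.98\times10^{-3}$, persist.

In conclusion, one texture with four real parameters accounts for all the
charged fermion masses and the Kobayashi--Maskawa matrix at present
precision. From five measured masses it predicts the seven quantities
treated in Refs.~\cite{g,lt}, and in addition the CP phase and
$\tan\beta\simeq15$. Six predictions remain even if $M_S$ and both quark
threshold corrections are regarded as free. We know of no other mass
matrix Ansatz with so few continuous parameters that is compatible with
current data. Deriving its coefficients from a family symmetry is left
open.

\bigskip
\noindent TABLE I.

\noindent Predictions of the Ansatz (\ref{ansatz}) at $M_Z$, with inputs
$m_e,m_\mu,m_\tau,m_c,m_t$. Data are from Ref.~\cite{ahs}. Numbers in
parentheses are deviations in units of the experimental error. The rows
for $V_{cb}$ and $m_b$ assume the degenerate spectrum described in the
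text.

\begin{center}
\begin{tabular}{||c|c|c|c||}\hline\hline
&experiment&$M_S=10$ TeV&$M_S=3$ TeV\\ \hline\hline
$V_{us}$&$0.2251\pm0.0008$&0.2247 $(-0.4)$&0.2247 $(-0.5)$\\
$V_{ub}/V_{cb}$&$0.0882\pm0.0021$&0.0900 $(+0.9)$&0.0900 $(+0.9)$\\
$\delta$&$(65.3\pm1.3)^\circ$&$65.0^\circ$ $(-0.2)$&$65.0^\circ$ $(-0.2)$\\
$m_s/m_d$&$19.91\pm0.21$&19.85 $(-0.3)$&19.85 $(-0.3)$\\
$10^3\,m_u/m_c$&$1.978\pm0.054$&2.04 $(+1.2)$&2.04 $(+1.2)$\\
$V_{cb}\,m_b/m_s$&$2.234\pm0.038$&2.236 $(+0.1)$&2.245 $(+0.3)$\\ \hline
$10^2\,V_{cb}$&$4.193\pm0.041$&4.163 $(-0.7)$&4.256 $(+1.5)$\\
$m_b/m_b^{\rm exp}$&$1\pm0.010$&0.986 $(-1.4)$&0.985 $(-1.5)$\\ \hline
$\tan\beta$&---&$\simeq15$&$\simeq15$\\ \hline\hline
\end{tabular}
\end{center}

\end{document}
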